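\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\sn}{sn}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Integrable Boundaries for the ABS Equations:\\
A Short Proof from the Tetrahedron Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caudrelier, Cramp\'e and Zhang found a list of boundary equations for the quad-graph equations of Adler, Bobenko and Suris. We give a short proof that every equation of this list is 3D boundary consistent and has a zero curvature representation. Both properties reduce to an invariance of the bulk tetrahedron equation. For most of the list, including the elliptic case, this invariance is the exchange of two coefficients. The remaining nontrivial entries follow from one scaling identity.
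\end{abstract}

\noindent\emph{Key words:} quad-graph equations; 3D boundary consistency; tetrahedron property; zero curvature representation

\section{Introduction}

Consistency around a cube \cite{BS2,Nij} is a standard criterion of integrability for equations on quad-graphs, and it underlies the classification of Adler, Bobenko and Suris (ABS) \cite{ABS}. When the graph has a boundary, the equation $Q=0$ on quadrilaterals is supplemented by an equation $q=0$ on triangles. Caudrelier, Cramp\'e and Zhang \cite{CCZ} introduced the corresponding criterion, the 3D boundary consistency. Their main result is a list of boundary equations which satisfy it \cite[Tables~1 and~2]{CCZ}, together with a zero curvature representation for each of them \cite[Section~4.2]{CCZ}. Both properties were obtained entry by entry, by computation or from the reflection maps of \cite{CCZ0}.

Two later works explain much of the structure. Caudrelier, van der Kamp and Zhang \cite{CKZ} introduced dual boundary equations and derived the zero curvature representation from a dual consistency condition. Sun and Zhang \cite{SZ}, whose work is the closest to ours, classified the factorizations of the ABS equations into dual boundary equations. They then selected the integrable ones by splitting a consistent system on a rhombic dodecahedron, obtained from a four-dimensional cube, into two halves.

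In this paper, we prove both properties for the whole list by one short argument. We take the folding of a square from \cite{CCZ0,CCZ} and the four-dimensional cube from \cite{SZ}. What has to be shown is that if two squares at the origin of this cube are folded, then so are the two opposite squares. Our contribution is to read this off from the tetrahedron equation of the bulk. No classification of factorizations is needed, no Lax matrices are multiplied out, and the only property of $\sn$ that enters the boundary identities is that it is odd.

The bulk facts that we quote and the two properties to be proved are stated in Section~\ref{sec:setting}. In Section~\ref{sec:list}, we sort the list of \cite{CCZ} into four families. Section~\ref{sec:proof} contains the proof, which uses no earlier result on boundary equations. We conclude in Section~\ref{sec:concl}.

\section{Bulk and boundary consistency}\label{sec:setting}

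\subsection{The ABS equations}

In $Q(x,y,c,z;a,b)=0$, the edges $(x,y)$ and $(c,z)$ carry the parameter $a$, and the edges $(x,c)$ and $(y,z)$ carry $b$. The equations of type Q are given by
\begin{equation}\label{eq:Q}
Q=[a](xy+cz)-[b](xc+yz)-[a-b](xz+yc)+[a][b][a-b]\,R,
\end{equation}
where
\[
\begin{array}{c|cccc}
 & {\rm Q1}_\delta & {\rm Q2} & {\rm Q3}_\delta & {\rm Q4}\\ \hline
{[a]} & a & a & \sinh a & \sn(a;\kappa)\\
R & \delta^2 & x+y+c+z-a^2+ab-b^2 & -\delta^2 & 1+\kappa^2xycz
\end{array}
\]
The other equations are
\begin{align*}
{\rm H1}&=(x-z)(y-c)+b-a,\\
{\rm H2}&=(x-z)(y-c)+(b-a)(x+y+c+z+a+b),\\
{\rm H3}_\delta&=e^a(xy+cz)-e^b(xc+yz)+\delta^2(e^{2a}-e^{2b}),\\
{\rm A1}_\delta&={\rm Q1}_\delta(-x,y,c,-z;a,b),\qquad
{\rm A2}=xz\,{\rm Q3}_0(1/x,y,c,1/z;a,b).
\end{align*}
Up to constant factors, these are the forms used in \cite{CCZ}. For Q3, H3 and A2, our parameters are the logarithms of those of \cite{CCZ}, taken modulo $2\pi i$.

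We use three standard facts. The first and the third can be found in \cite[Sections~2, 3 and Appendix]{BSL}, and the second, a formal consequence of 3D consistency, in \cite{BS}.
\begin{itemize}
\item[(B1)] The equation $Q=0$ has the symmetries of the square. Solving it for $z$ gives a M\"obius transformation $z=L(y,x,a;b)[c]$, whose matrix is polynomial in $x,y$ and has determinant $d(a,b)h(x,y;a)$. This determinant is a nonzero polynomial provided $a$, $b$ and $a-b$ avoid a discrete set.
\item[(B2)] Assign a parameter to each direction of a four-dimensional cube. Generic values at a vertex and at its four neighbours extend uniquely to a solution of $Q=0$ on all the squares.
\item[(B3)] (Tetrahedron property.) In a generic solution on a three-dimensional cube, let $y$, $c$, $u$ be the neighbours of a vertex along edges with parameters $a$, $a'$, $\lambda$, and let $w$ be the opposite vertex. Then
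\[
\widehat Q(u,y,c,w;a-\lambda,a'-\lambda)=0.
\]
Here $\widehat Q=Q$ for type Q, and $\widehat Q={\rm Q1}_0$, ${\rm Q1}_1$, ${\rm Q3}_0$, ${\rm Q1}_\delta$, ${\rm Q3}_0$ for H1, H2, ${\rm H3}_\delta$, ${\rm A1}_\delta$, A2 respectively.
\end{itemize}

\subsection{The two integrability properties}

A boundary equation $q(x,y,z;a)=0$ comes with an involution $\sigma$ of the parameters. We write $\bar a=\sigma(a)$. Parameters are generic throughout, and identities between fields are identities of rational functions. The next two definitions are those of \cite{CCZ}.

\begin{definition}
Starting from $x$, $x_1$, $x_2$, define $y_1$, $y_2$, $y_3$, $z_1$, $z_2$ by
\begin{gather}
Q(y_1,x_2,x_1,x;a,b)=0,\qquad q(x,x_1,y_2;a)=0,\qquad q(x,x_2,y_3;b)=0,\label{eq:s1}\\
Q(y_1,z_1,x_2,y_3;\bar b,a)=0,\qquad Q(y_1,z_2,x_1,y_2;\bar a,b)=0.\label{eq:s2}
\end{gather}
The equation $q=0$ is \emph{3D boundary consistent} if the equations
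\begin{equation}\label{eq:s3}
q(y_2,z_2,w;b)=0,\qquad q(y_3,z_1,w;a)=0,\qquad Q(y_1,z_1,z_2,w;\bar b,\bar a)=0
\end{equation}
all determine the same $w$.
\end{definition}

For a path $(x,y,z)$ whose edges carry $a$ and $\bar a$, put
\[
M_\lambda=L(z,y,\bar a;\lambda)\,L(y,x,a;\lambda).
\]

\begin{definition}
A M\"obius transformation $k(x,u;a)=K(x;a)[u]$ gives a \emph{zero curvature representation} of $q$ if $q(x,y,z;a)=0$ implies
\begin{equation}\label{eq:zc}
K(z;\lambda)\,M_\lambda=M_{\bar\lambda}\,K(x;\lambda).
\end{equation}
\end{definition}

We read \eqref{eq:zc} as an equality of M\"obius transformations. The normalization of the matrices and the converse implication are treated in Section~\ref{sec:compl}.

\section{The list of boundary equations}\label{sec:list}

\subsection{Four families}

Below, $\mu$ is a constant and $m$ is a M\"obius transformation with $m\circ m={\rm id}$.
\begin{itemize}
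\item[\textbf{0.}] $q=z-\eta x$ and $k=\pm u$. Either $\eta=1$, $\bar a=a$ and $Q$ is arbitrary, or $\eta=-1$, $\bar a=a+i\pi$ and $Q$ is Q3, H3 or A2.
\item[\textbf{I.}] $\bar a=\mu-a$, $k=m(u)$ and $q=Q(x,y,m(y),z;a,\bar a)$, where $m$, applied to all four fields, preserves the equation $\widehat Q=0$.
\item[\textbf{II.}] $\bar a=\mu-a$, $q=z-m(x)$, and $k$ is the solution of $Q(x,u,k,m(x);a,\bar a)=0$.
\item[\textbf{III.}] $Q={\rm Q1}_\delta$ and $\bar a=\mu^2/a$ with $\mu\neq0$. Setting $\nu=\pm\mu$, $p=x+\delta\mu$ and $r=z+\delta\mu$,
\[
q=a(y-r)+\nu(y-p),\qquad k=p+\frac{\nu}{a}(u-p).
\]
\end{itemize}
In families I and II, we require that $k$ depends on $u$ and that the solution $z$ of $q=0$ depends on~$x$. This is automatic in the other two.

We also include in family III its images under two changes of variables. Changing the sign of the field on one sublattice, that is $(x,z)\mapsto(-x,-z)$, takes it to ${\rm A1}_\delta$. For $\delta=0$, inverting all the fields preserves both bulk equations. Neither operation affects the two properties, so these images need no separate proof.

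In families I--III, the functions $q$ and $k$ satisfy the \emph{folding relation}: for generic $x$ and $y$,
\begin{equation}\label{eq:fold}
q(x,y,z;a)=0\quad\Longleftrightarrow\quad Q(x,y,k(x,y;a),z;a,\bar a)=0.
\end{equation}
By (B1), the right-hand equation determines $z$, so only the implication from left to right needs checking. In families I and II, it holds by definition. In family III, the equations $c=k(x,y;a)$ and $q=0$ mean that, for some $s$,
\begin{equation}\label{eq:par}
y=p+as,\qquad c=p+\nu s,\qquad r=p+(a+\nu)s.
\end{equation}
Since $a\bar a=\nu^2=\mu^2$, we get
\begin{align*}
Q&=a(x-c)(y-z)-\bar a(x-y)(c-z)+\delta^2a\bar a(a-\bar a)\\
&=a(\nu^2s^2-\delta^2\mu^2)-\bar a(a^2s^2-\delta^2\mu^2)+\delta^2a\bar a(a-\bar a)=0.
\end{align*}

\subsection{Identification with the known tables}

Table~\ref{tab} gives the family of every entry of \cite{CCZ}. Factors of $q$ that do not involve $z$ are irrelevant. In our logarithmic parameters for Q3, H3 and A2, the involutions $\pm\mu/a$ and $-a$ of \cite{CCZ} become ${\rm const}-a$ and $a+i\pi$. Among the rows with $\bar a={\rm const}-a$, family I is recognized by $k=\pm u$ and family II by $q=y(x\pm z)$. Thus only $m=\pm{\rm id}$ occurs. The map $-{\rm id}$ preserves \eqref{eq:Q} except for Q2, which has no row in those tables.

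\begin{table}[ht]
\centering
\begin{tabular}{ll}
\hline
Bulk equation & Families of the rows, in the order of \cite{CCZ}\\
\hline
${\rm Q1}_0$ & III $(\nu=-\mu)$,\ \ III$'$ $(\nu=\mu)$,\ \ II$_-$,\ \ I$_-$\\
${\rm A1}_0$ & III $(\nu=\mu)$,\ \ III$'$ $(\nu=\mu)$,\ \ II$_-$,\ \ I$_-$\\
${\rm Q1}_1$, ${\rm A1}_1$ & III $(\nu=\pm\mu)$,\ \ II$_+$,\ \ I$_+$,\ \ II$_-$,\ \ I$_-$\\
${\rm Q3}_0$, ${\rm Q3}_1$, ${\rm H3}_1$, A2 & II$_\mp$,\ \ I$_\pm$,\ \ 0$_-$\\
Q4, H1 & II$_-$,\ \ I$_-$\\
H2 & I$_+$,\ \ II$_+$,\ \ I$_-$,\ \ II$_-$\\
${\rm H3}_0$ & 0$_-$,\ \ I$_\pm$\\
any (trivial solution) & 0$_+$\\
\hline
\end{tabular}
\caption{The boundary equations of \cite{CCZ}. The subscript is the sign of $m=\pm{\rm id}$ or of $\eta$. A prime denotes inversion of the fields.}\label{tab}
\end{table}

\begin{example}
For Q4 with $\bar a=-a$ and $m=-{\rm id}$, families I and II give respectively
\[
q\propto \sn^2(a)(\kappa^2y^2xz-1)+y^2-xz,\qquad
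k=\frac{x^2-\sn^2(a)}{u\,(1-\kappa^2\sn^2(a)x^2)}.
\]
\end{example}

Two points about the functions $k$ printed in \cite{CCZ} should be noted. In the first row for A2, the folding relation requires an extra factor $x$ in the denominator of $k$, and we use the corrected function. In the rows of type 0$_-$, the printed $k=-u$ makes the folded polynomial vanish identically, while $k=u$ gives the printed $q$. We cover both signs.

\section{Proof of integrability}\label{sec:proof}

\subsection{A symmetry of the tetrahedron equation}

Call an edge \emph{free} if the values at its ends are algebraically independent. By (B1), the matrix $L$ of a free edge is invertible. In this subsection, $\sigma$ is one of the involutions of families I--III. Put
\[
T_\lambda(u,y,c,w)=\widehat Q(u,y,c,w;a-\lambda,\bar a-\lambda).
\]
The first part of the next statement rephrases (B3). A version of it for ${\rm Q1}_0$ appears in \cite[Section~5.3]{CCZ}, following \cite{BS2}, where it serves to compare Lax pairs.

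\begin{proposition}\label{prop}
Let $Q(x,y,c,z;a,\bar a)=0$, with $(x,y)$ and $(y,z)$ free. Then
\begin{equation}\label{eq:graph}
w=M_\lambda[u]\quad\Longleftrightarrow\quad T_\lambda(u,y,c,w)=0.
\end{equation}
If $\sigma(a)=\mu-a$, then
\begin{equation}\label{eq:cross}
T_{\bar\lambda}(u,y,c,w)=T_\lambda(u,c,y,w)=T_\lambda(w,y,c,u),
\end{equation}
and hence $M_{\bar\lambda}=M_\lambda^{-1}$.
\end{proposition}

\begin{proof}
Build a cube over the square, with the value $u$ above $x$ and the parameter $\lambda$ on the vertical edges. The value above $z$ is $M_\lambda[u]$. By (B3) and continuity, $T_\lambda(\cdot,y,c,\cdot)$ vanishes on the graph of $M_\lambda$. This graph is an irreducible curve of bidegree $(1,1)$, so \eqref{eq:graph} follows unless $T_\lambda(\cdot,y,c,\cdot)$ is the zero polynomial. If $\widehat Q$ is Q1, Q2 or Q3, the coefficient of $uw$ is $-[a-\bar a]\neq0$. For Q4, this coefficient and the constant term can vanish together only if $\kappa^2[a-\lambda]^2[\bar a-\lambda]^2=1$, which fails for generic $\lambda$.

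If $\sigma(a)=\mu-a$, then $\bar a-\lambda=-(a-\bar\lambda)$. As $[\,\cdot\,]$ is odd, \eqref{eq:Q} gives
\[
T_\lambda=[a-\lambda](uy+cw)+[a-\bar\lambda](uc+yw)
-[a-\bar a]\bigl(uw+yc+[a-\lambda][a-\bar\lambda]R\bigr).
\]
Here $R$ is symmetric in the four fields and is unchanged by $\lambda\leftrightarrow\bar\lambda$. So each of the exchanges $\lambda\leftrightarrow\bar\lambda$, $y\leftrightarrow c$ and $u\leftrightarrow w$ just swaps the first two coefficients.
\end{proof}

\subsection{Boundary consistency and zero curvature representation}

\begin{theorem}
Every equation $q=0$ of families {\rm 0--III} is 3D boundary consistent, and its function $k$ gives a zero curvature representation. In particular, this holds for all the boundary equations of \cite[Tables~1 and~2]{CCZ} and for the trivial solution.
\end{theorem}

\begin{proof}
In family 0, we have $Q(x,y,\eta c,\eta z;a,\bar b)=\pm Q(x,y,c,z;a,b)$. Hence the values
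\[
y_2=y_3=\eta x,\qquad z_1=\eta x_1,\qquad z_2=\eta x_2,\qquad w=x
\]
satisfy the four boundary equations in \eqref{eq:s1}--\eqref{eq:s3} and turn each bulk equation into the first one. The equality $z_2=\eta x_2$ says that $M_\lambda[u]=\eta u$ for generic $\lambda$, which gives \eqref{eq:zc}. We now turn to families I--III.

\medskip\noindent\emph{Step 1: the four-dimensional cube.}
Label its directions $1,\bar1,2,\bar2$, with parameters $a,\bar a,b,\bar b$. Place $x$ at the origin, and at its neighbours place
\[
u_1=x_1,\qquad u_{\bar1}=k(x,x_1;a),\qquad u_2=x_2,\qquad u_{\bar2}=k(x,x_2;b).
\]
Extend these data by (B2). By \eqref{eq:fold}, the values defined in \eqref{eq:s1} and \eqref{eq:s2} are
\[
y_1=u_{12},\qquad y_2=u_{1\bar1},\qquad y_3=u_{2\bar2},\qquad
z_1=u_{12\bar2},\qquad z_2=u_{1\bar12}.
\]
Set $w=u_{1\bar12\bar2}$.

Since our data are not generic, we check that the extension exists. The four edges at the origin are free because $k$ depends on $u$. The edges $(x_1,y_2)$ and $(x_2,y_3)$ are free because the solution of $q=0$ depends on $x$. Then $y_1$ and $z_2$ are invertible M\"obius functions of $x_2$ over $\mathbb C(x,x_1)$, so $(y_2,z_2)$ is free and $x_1,y_2,y_1$ are independent. In turn, $z_2$ is an invertible M\"obius function of $y_2$ over $\mathbb C(x_1,y_1)$, so $(y_1,z_2)$ is free. By symmetry, $(y_3,z_1)$ and $(x_2,y_1)$ are free.

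Each new vertex can therefore be computed from a square in which a free edge is already known. Its value in $\mathbb{CP}^1$ is then continuous in the five initial values near our data, and all the equations of (B2) hold by passing to the limit. The free edges also show that each equation in \eqref{eq:s3} has a unique solution.

\medskip\noindent\emph{Step 2: reduction to one identity.}
It is enough to prove that
\begin{equation}\label{eq:key}
u_{1\bar1\bar2}=k(y_2,z_2;b).
\end{equation}
Indeed, along the path $(x,y,z)=(x,x_1,y_2)$ we have $z_2=M_b[x_2]$ and $u_{1\bar1\bar2}=M_{\bar b}K(x;b)[x_2]$. As $x_2$ and $b$ are generic, \eqref{eq:key} is equivalent to \eqref{eq:zc}. Next, \eqref{eq:key} and \eqref{eq:fold}, applied to the square $(y_2,z_2,u_{1\bar1\bar2},w)$, give the first equation of \eqref{eq:s3}. The second follows by exchanging $(x_1,a)$ with $(x_2,b)$. The third is the equation on a square of the cube.

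\medskip\noindent\emph{Step 3: proof of the identity.}
We keep $(x,y,z)=(x,x_1,y_2)$ and put $c=u_{\bar1}$.

\emph{Family I.} The map $m$ preserves $T_\lambda=0$ and exchanges $y$ and $c$. If $T_\lambda(u,y,c,v)=0$, then by \eqref{eq:cross}
\[
T_{\bar\lambda}(m(u),y,c,m(v))=T_\lambda(m(u),c,y,m(v))=0.
\]
By \eqref{eq:graph}, this says $mM_\lambda=M_{\bar\lambda}m$, which is \eqref{eq:zc}.

\emph{Family II.} Apply Proposition~\ref{prop} to the square $(x_2,y_1,u_{\bar12},z_2)$, and denote by $M'_\lambda$ the transformation of the path $(x_2,y_1,z_2)$. In the cube, $y_2=M'_b[x]$ and $w=M'_{\bar b}[y_3]$. Since $y_3=m(x)=y_2$,
\[
w=M'_{\bar b}M'_b[x]=x=m(y_2).
\]
Thus $Q(y_2,z_2,u_{1\bar1\bar2},m(y_2);b,\bar b)=0$, which is \eqref{eq:key} by the definition of $k$.

\emph{Family III.} Write $u=p+U$ and $v=r+V$, so that $K(x;\lambda)$ and $K(z;\lambda)$ multiply $U$ and $V$ by $\nu/\lambda$. By \eqref{eq:par},
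\begin{align*}
T_\lambda(u,y,c,v)
={}&(\bar a-\lambda)(U-as)(V+as)-(a-\lambda)(U-\nu s)(V+\nu s)\\
&+\delta^2(a-\bar a)(\lambda-a)(\lambda-\bar a)\\
={}&(\bar a-a)UV-(a-\nu)s(\lambda+\nu)(U-V)+(a^2-\nu^2)s^2\lambda\\
&+\delta^2(a-\bar a)(\lambda-a)(\lambda-\bar a).
\end{align*}
As $a\bar a=\nu^2$, the substitution $(\lambda,U,V)\mapsto(\nu^2/\lambda,\nu U/\lambda,\nu V/\lambda)$ multiplies each of the last four terms by $\nu^2/\lambda^2$. By \eqref{eq:graph}, this gives \eqref{eq:zc}.
\end{proof}

\subsection{Normalization and converse}\label{sec:compl}

For the entries of Table~\ref{tab}, equation \eqref{eq:zc} can be made an equality of matrices. First scale $K$ so that $\det K(z;\lambda)=\det K(x;\lambda)$ when $q=0$. In families 0, I and III, a rational factor makes the determinant independent of $x$. In family II, take the entries of $K$ to be the coefficients of $Q(x,u,k,\pm x;\lambda,\bar\lambda)$; the equality then follows from the symmetry $(x,y,c,z)\mapsto(z,c,y,x)$ of the square. By (B1), the ratio of the two sides of \eqref{eq:zc} is now a rational function of $x,y$ with square
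\[
\frac{d(a,\lambda)\,d(\bar a,\lambda)}{d(a,\bar\lambda)\,d(\bar a,\bar\lambda)}.
\]
It is therefore a constant, and it is removed by dividing each $L$ by a suitably chosen square root of $d$. A further factor independent of $\lambda$, such as $\sqrt h$, occurs on both sides.

The folded equation can also be recovered from \eqref{eq:zc}. For every ABS equation, $Q(x,y,u,v;a,a)$ is a nonzero multiple of $(x-v)(y-u)$. So $L(y,x,a;a)$ has rank one, with kernel spanned by $(y,1)^T$. Suppose that \eqref{eq:zc} holds for all $\lambda$ and that its left-hand side is not the zero matrix at $\lambda=a$. Then the right-hand side also annihilates $(y,1)^T$ at $\lambda=a$. The kernel of $L(z,y,\bar a;\bar a)$ is spanned by $(z,1)^T$, so $L(y,x,a;\bar a)K(x;a)(y,1)^T$ is a multiple of $(z,1)^T$. This is the equation $Q(x,y,k(x,y;a),z;a,\bar a)=0$.

\section{Conclusions and outlook}\label{sec:concl}

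The boundary consistency and the zero curvature representation of the equations of \cite{CCZ} both follow from \eqref{eq:key}, and this identity is an invariance of the tetrahedron equation. The proof explains why the involution $\sigma(a)=\mu-a$ is so frequent. It also explains why the equations with this involution come in dual pairs: the two exchanges in \eqref{eq:cross} give families I and II.

The argument applies to involutions $m$ other than $\pm{\rm id}$, and to every $\mu$ for Q2 and Q4. We do not claim that the resulting equations are new, and we refer to \cite{SZ} for the classification problem. It would be interesting to know whether an analogue of \eqref{eq:cross} produces integrable boundaries for multicomponent quad-graph systems.

\end{document}
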